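\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Inv}{\R[V_\R]^K}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The moment map criterion]
{An Elementary Proof of the Moment Map Criterion
for Multiplicity Free Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A unitary action of a compact connected Lie group $K$ on a
finite-dimensional space $V$ is \emph{multiplicity-free} when no
irreducible representation occurs twice in $\C[V]$. Benson, Jenkins,
Lipsman, and Ratcliff characterized these actions as those whose moment
map is finite-to-one on $K$-orbits. We give a short elementary proof,
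which also yields the known sharpening from finite-to-one to one-to-one.
One direction comes from looking at the midpoint of two vectors with the
same moment. The other comes from maximizing a highest weight vector
against a Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gelfand pairs}
Throughout, $V$ is a complex vector space of dimension $n$ with a
Hermitian inner product $\langle\cdot,\cdot\rangle$, linear in the first
variable, and $\omega:=\operatorname{Im}\langle\cdot,\cdot\rangle$. A
compact connected Lie group $K$ acts unitarily on $V$, and on the
holomorphic polynomials $\C[V]$ by $(k\cdot h)(z):=h(k^{-1}z)$. The action
is \emph{multiplicity-free} if $\C[V]$ is a direct sum of pairwise
inequivalent irreducible $K$-modules.

The group $K$ also acts, through the first coordinate, on the Heisenberg
group $H_V:=V\times\R$, whose product is
$(z,t)(w,s):=(z+w,t+s-\frac12\omega(z,w))$. One calls $(K,H_V)$ a
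\emph{Gelfand pair} if the $K$-invariant functions in $L^1(H_V)$ commute
under convolution. By Carcano's criterion \cite{Car,BJR}, this happens if
and only if the action of $K$ on $V$ is multiplicity-free.

Let $\fk$ and $\fg$ be the Lie algebras of $K$ and $G:=K\ltimes H_V$.
Write $\fk^\perp\subset\fg^*$ for the annihilator of $\fk$, and
$\co^G_\xi$ for the coadjoint orbit through $\xi\in\fg^*$.

\begin{thm}\label{thm1}
Each of the following conditions is necessary and sufficient for $(K,H_V)$
to be a Gelfand pair.
\begin{gather}
\co^G_\xi\cap\fk^\perp\ \text{is one $K$-orbit for each}\
\xi\in\fk^\perp.\tag{OC}\\
\co^G_\xi\cap\fk^\perp\ \text{consists of finitely many $K$-orbits for
each}\ \xi\in\fk^\perp.\tag{FOC}
\end{gather}
\end{thm}

The criterion (FOC) is the main result of C.~Benson, J.~Jenkins,
R.~Lipsman, and G.~Ratcliff in \cite{BJLR1}. The criterion (OC) was
conjectured there and was proved in \cite{BJLR2} and \cite{DP}. Thus only
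the proof is new here.

The argument of \cite{BJLR1} uses F.~Knop's finiteness theorem for
invariant differential operators \cite{Knop1} in one direction. In the
other it uses an analysis of algebraic dependence among invariants, a
result from \cite{HU}, and a lemma on bounded multiplicities. The proof in
\cite{BJLR2} builds on the results of \cite{BJLR1}. A.~Daszkiewicz and
T.~Przebinda \cite{DP} instead use a quantization theorem of V.~Guillemin
and S.~Sternberg \cite{GS1} to reduce the problem to M.~Brion's
characterization of smooth projective spherical varieties \cite{Br}.
Related criteria appear in \cite{HW,Knop2}. The proof below needs none of
these results. Its tools are Schur's lemma, the constant rank theorem, and
the first properties of highest weights. Carcano's criterion serves only
to pass from Theorem~\ref{thm2} below to Theorem~\ref{thm1}.

\subsection{The moment map}
The \emph{moment map} is the $K$-equivariant quadratic map
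\[
\tau:V\rightarrow\fk^*,\qquad \tau(z)(A):=\omega(z,Az).
\]
It is \emph{one-to-one} (respectively \emph{finite-to-one}) \emph{on
$K$-orbits} if the induced map $V/K\rightarrow\fk^*/K$ is so.
Equivalently, each fiber of $\tau$ meets at most one (respectively
finitely many) $K$-orbits.

The link with Theorem~\ref{thm1} was observed in \cite{BJLR1}, and we
include the computation. Let $(\gamma,z,\lambda)\in\fg^*$ be the
functional $(A,w,t)\mapsto\gamma(A)+\omega(z,w)+\lambda t$ on
$\fg=\fk\oplus V\oplus\R$. For $v\in V$ we have
$[v,(A,w,t)]=(0,-Av,-\omega(v,w))$, so that
\[
\Ad(\exp(-v))(A,w,t)
=\bigl(A,\ w+Av,\ t+\omega(v,w)+\tfrac12\omega(v,Av)\bigr).
\]
Hence for $\xi=(0,z,\lambda)\in\fk^\perp$,
\[
\Ad^*(\exp v)\xi=(\gamma,\,z+\lambda v,\,\lambda),\qquad
\gamma(A)=\omega(z,Av)+\tfrac\lambda2\,\omega(v,Av).
\]
The center of $H_V$ acts trivially, so $\co^G_\xi$ consists of the
$K$-translates of these points. Moreover $K$ preserves $\fk^\perp$, where
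it acts by $(0,w,\lambda)\mapsto(0,kw,\lambda)$. If $\lambda=0$, it
follows that $\co^G_\xi\cap\fk^\perp$ is the $K$-orbit of $\xi$. If
$\lambda\ne0$, then $2\lambda\gamma=\tau(z+\lambda v)-\tau(z)$, and so
\[
\co^G_\xi\cap\fk^\perp
=\{(0,kw,\lambda)\mid k\in K,\ \tau(w)=\tau(z)\}.
\]
Thus (OC) says that $\tau$ is one-to-one on $K$-orbits, and (FOC) says
that it is finite-to-one on $K$-orbits. Theorem~\ref{thm1} therefore
amounts to the following statement.

\begin{thm}\label{thm2}
The following are equivalent.
\begin{itemize}
\item[(a)] The action of $K$ on $V$ is multiplicity-free.
\item[(b)] $\tau$ is one-to-one on $K$-orbits.
\item[(c)] $\tau$ is finite-to-one on $K$-orbits.
\end{itemize}
\end{thm}

\subsection{Invariant polynomials}
Let $\Inv$ be the algebra of real-valued $K$-invariant polynomials on the
real space $V_\R$ underlying $V$. It separates $K$-orbits: given two
orbits, approximate the function equal to $0$ on one and $1$ on the other
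by a polynomial, and average over $K$. So (b) holds as soon as each
$p\in\Inv$ is constant on the fibers of $\tau$.

Under (a) the invariants Poisson commute, and it follows that $dp$
vanishes on the kernel of $d\tau$. This step, which we prove below, is
classical; see \cite{GS2} and \cite{KL}. The difficulty is to pass from
this infinitesimal statement to whole fibers, which may be singular. The
usual remedy is a connectedness theorem for the fibers of moment maps, as
in \cite{Kir,Sj}. Our main simplification is to make the passage directly,
using only that $\tau$ is quadratic and $K$ is compact.

\begin{lem}\label{lem3}
Let $p$ be a real polynomial on $V_\R$ such that $dp_x$ vanishes on
$\ker d\tau_x$ for each $x\in V$. Then $p$ is constant on each fiber of
$\tau$.
\end{lem}

We have not seen the midpoint argument that proves this lemma elsewhere.

\subsection{Highest weights in $\C[V]$}
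Fix the Lie algebra $\ft$ of a maximal torus of $K$ and a Borel subalgebra
$\fb\supset\ft$ of the complexification $\fk_c$, so that
$\fk_c=\fb+\overline{\fb}$. Use an invariant inner product on $\fk$ to
regard $\ft^*$ as a subspace of $\fk^*$, and extend elements of $\fk^*$
complex-linearly to $\fk_c$. For $\alpha\in\ft^*$ the space of highest
weight vectors of weight $\alpha$ is
\[
\ch_\alpha:=\{h\in\C[V]\mid X\cdot h=i\alpha(X)h\ \text{for all}\
X\in\fb\}.
\]
We use the following textbook facts \cite[Chapter V]{Kn}. The action is
multiplicity-free if and only if $\dim\ch_\alpha\le1$ for all $\alpha$. A
nonzero $h\in\ch_\alpha$ generates an irreducible $K$-module, whose
$\alpha$-weight space is $\C h$ and whose weights $\beta$ all satisfy
$|\beta|\le|\alpha|$. Also $\ch_\alpha\ch_\beta\subset\ch_{\alpha+\beta}$,
by the product rule.

\begin{lem}\label{lem4}
Let $0\ne h\in\ch_\alpha$. Some $K$-orbit meets $\tau^{-1}(\alpha)$ in a
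nonempty set on which $h$ has no zero.
\end{lem}

In particular, every highest weight in $\C[V]$ lies in $\tau(V)$, which is
Theorem~4 of \cite{BJLR1}. The idea of the proof is not ours. Locating a
fiber of the moment map by maximizing the norm of a holomorphic section is
familiar from \cite{GS1} and \cite{Br}. The critical point equation
\eqref{crit} below is, up to normalization, the condition defining
``well-adapted'' points in the orbit model of Benson and Ratcliff
\cite{BR}; see \cite[\S2]{FG}.

\section{Proof of Theorem~\ref{thm2}}

We prove Lemma~\ref{lem3} and deduce that (a) implies (b). We then prove
Lemma~\ref{lem4} and deduce that (c) implies (a). That (b) implies (c) is
trivial.

Each $A\in\fk$ acts as a skew-Hermitian operator, so $\omega(y,Ax)$ is
symmetric in $x$ and $y$. Hence $d\tau_x(y)(A)=2\omega(y,Ax)$ and
$\tau(x+y)-\tau(x-y)=2\,d\tau_x(y)$. The real subspaces
\[
N_x:=\ker d\tau_x=\{y\in V\mid\omega(y,Ax)=0\ \text{for all}\ A\in\fk\}
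\]
therefore satisfy
\begin{equation}\label{mid}
y\in N_x\iff\tau(x+y)=\tau(x-y)\iff x\in N_y.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Any two points can be written as $x+y$ and $x-y$. So we must show that the
polynomial
\[
F(x,y):=p(x+y)-p(x-y)
\]
vanishes on the pairs satisfying \eqref{mid}. Call $x$ \emph{regular} if
$d\tau$ attains its largest rank at $x$. The regular points form a
nonempty $K$-stable open set.

First let $x$ be regular. By the constant rank theorem, $x$ has a
neighborhood $U$ such that the fibers of $\tau|_U$ are connected
submanifolds tangent to $\ker d\tau$. By hypothesis $p$ is constant on
each of them. For small $y\in N_x$ the points $x\pm y$ lie in $U$, and by
\eqref{mid} they lie in the same fiber. Thus the polynomial $F(x,\cdot)$
vanishes near $0$ in the vector space $N_x$, and hence on all of $N_x$.

Now let $y$ be arbitrary. Take any orbit of regular points, and let
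$x_\circ$ maximize $\omega(y,\cdot)$ on it. Then $\omega(y,Ax_\circ)=0$
for all $A\in\fk$, so $x_\circ\in N_y$. The regular points of $N_y$ thus
form a nonempty open subset of $N_y$. By \eqref{mid} and the previous
paragraph, the polynomial $F(\cdot,y)$ vanishes on this subset, and hence
on all of $N_y$.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
In orthonormal coordinates, attach to a polynomial
$p=\sum c_{\mu\nu}z^\mu\bar z^\nu$ the operator
$D_p:=\sum c_{\mu\nu}z^\mu\partial_z^\nu$ on $\C[V]$. The map
$p\mapsto D_p$ is injective. It is $K$-equivariant because the $\bar z_j$
and the $\partial/\partial z_j$ transform alike under unitary maps. By the
Leibniz rule,
\[
D_pD_q=D_{p*q},\qquad
p*q:=\sum_\nu\frac1{\nu!}\,(\partial_{\bar z}^\nu p)(\partial_z^\nu q).
\]
Let $p,q\in\Inv$. By (a) and Schur's lemma, $D_p$ and $D_q$ act by scalars
on each irreducible summand of $\C[V]$. So they commute, and $p*q=q*p$.
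When $p$ and $q$ are homogeneous, the terms of degree $\deg p+\deg q-2$
give
\begin{equation}\label{poisson}
\sum_{j=1}^n\left(
\frac{\partial p}{\partial\bar z_j}\frac{\partial q}{\partial z_j}
-\frac{\partial q}{\partial\bar z_j}\frac{\partial p}{\partial z_j}
\right)=0.
\end{equation}
Homogeneous components of invariants are invariant, so \eqref{poisson}
holds for all $p,q\in\Inv$.

Fix $p\in\Inv$ and $x\in V$. The vector field
$Y:=2i(\partial p/\partial\bar z_1,\dots,\partial p/\partial\bar z_n)$
satisfies $dp=\omega(Y,\cdot)$, and \eqref{poisson} says that $dq(Y)=0$
for all $q\in\Inv$. Since invariants separate orbits, the integral curve
of $Y$ through $x$ stays in the compact submanifold $Kx$. Hence $Y(x)=Ax$
for some $A\in\fk$, and $dp_x=\omega(Ax,\cdot)$ vanishes on $N_x$.

By Lemma~\ref{lem3}, every $p\in\Inv$ is constant on each fiber of $\tau$.
So each fiber lies in a single $K$-orbit.
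\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem4}]
The function $|h(z)|^2e^{-|z|^2}$ tends to $0$ at infinity, so it attains
a positive maximum at some point $z$. Differentiating its logarithm there
shows that the complex-linear form
$v\mapsto dh_z(v)/h(z)-\langle v,z\rangle$ has zero real part. The form is
therefore zero:
\begin{equation}\label{crit}
dh_z(v)=\langle v,z\rangle\,h(z)\qquad(v\in V).
\end{equation}
We have $\langle Xz,z\rangle=-i\tau(z)(X)$ for $X\in\fk$, and by linearity
for $X\in\fk_c$. Thus for $X\in\fb$,
\[
i\alpha(X)h(z)=(X\cdot h)(z)=-dh_z(Xz)=i\tau(z)(X)\,h(z).
\]
So $\tau(z)$ and $\alpha$ agree on $\fb$. Being real on $\fk$, they also
agree on $\overline{\fb}$, whence $\tau(z)=\alpha$.

It remains to see that $h(kz)\ne0$ whenever $\tau(kz)=\alpha$. Such a $k$
fixes $\alpha$, so $\Ad(k)$ fixes the element $A_\alpha\in\ft$ dual to
$\alpha$. In the irreducible module generated by $h$, each weight
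$\beta\ne\alpha$ has $|\beta|\le|\alpha|$, and therefore
$\beta(A_\alpha)<|\alpha|^2$. So $\C h$ is a full eigenspace of $A_\alpha$
in this module, and $k$ preserves it. Hence $h(kz)$ is a nonzero multiple
of $h(z)$.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Assume (c), and suppose that $\dim\ch_\alpha\ge2$ for some $\alpha$. Let
$M$ be the number of $K$-orbits meeting $\tau^{-1}(\alpha)$. It is finite
by (c) and positive by Lemma~\ref{lem4}. Since
$\tau(\sqrt M\,z)=M\tau(z)$, exactly $M$ orbits meet $\tau^{-1}(M\alpha)$.
Choose points $w_1,\dots,w_M\in\tau^{-1}(M\alpha)$, one on each of these
orbits. As $\dim\ch_\alpha\ge2$, there are nonzero $h_j\in\ch_\alpha$ with
$h_j(w_j)=0$. Then $h_1\cdots h_M$ is a nonzero element of $\ch_{M\alpha}$
that vanishes at every $w_j$. This contradicts Lemma~\ref{lem4} for the
weight $M\alpha$.
\end{proof}

\end{document}
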